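\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Fbar}{{\overline{F}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\geom}{{\operatorname{geom}}}
\newcommand{\dv}{{\operatorname{div}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\isom}{\simeq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
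\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Deciding birational equivalence of non-uniruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14Q20; Secondary 14E05, 14E30, 14C22}
\keywords{birational equivalence, isomorphism problem, cone conjecture, Picard number, decidability}

\begin{abstract}
For smooth projective varieties over $\Qbar$ whose Iitaka fibers have dimension at most $2$, deciding birational equivalence is reduced to computing Picard numbers. So is deciding isomorphism, when the canonical classes are nef. The good minimal model conjecture and the cone conjecture extend both reductions to all non-uniruled varieties. Conversely, any algorithm for birational equivalence of non-uniruled varieties would compute all Picard numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

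\begin{theorem}
\label{T:main}
There is an algorithm, using an oracle for Picard numbers, that takes as input two nice $\Qbar$-varieties, each satisfying $\kappa \ge \dim - 2$, and decides whether they are birational. If their canonical classes are nef, it also decides whether they are isomorphic.
\end{theorem}
\noindent
Here $\kappa$ is the Kodaira dimension, and, as in~\cite{Poonen}, a \defi{nice} variety is one that is geometrically integral, smooth, and projective. The \defi{oracle} returns the Picard number of any nice $\Qbar$-variety. It can be replaced by a Turing machine if the Tate conjecture for divisors holds~\cite{PTvL}. When the Iitaka fibers are K3 or Enriques surfaces, birational equivalence can be decided without it: see Remark~\ref{R:K3}.

The bound on $\dim - \kappa$ reflects only the present state of two conjectures. By a \defi{Calabi--Yau variety} we mean a geometrically integral normal projective variety with terminal singularities and torsion canonical class. A Weil divisor is \defi{mobile} if its linear system is nonempty and has no fixed component. The \defi{movable cone} is the closed convex cone spanned by the classes of mobile divisors. A class is \defi{effective} if some positive multiple is represented by an effective divisor.

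Call a nice $\Qbar$-variety $X$ \defi{admissible} if $\kappa(X) \ge 0$ and the geometric generic fiber of its Iitaka fibration is birational to a $\Q$-factorial Calabi--Yau variety $F_0$ with the following properties.
\begin{enumerate}
\item[(A)] For every effective divisor $D$ on $F_0$ and small $\epsilon>0$, some minimal model program for $(F_0,\epsilon D)$ ends with a model on which $D$ is semiample.
\item[(C)] There is a subcone of the movable cone of $F_0$, spanned by finitely many effective classes, whose translates under $\Bir F_0$ cover the interior of the movable cone.
\end{enumerate}
Property (A) is a case of the good minimal model conjecture, and (C) is a weak form of the Morrison--Kawamata cone conjecture. Both hold if $\dim F_0 \le 2$, with (C) coming from \cite[Theorem~2.1]{Kawamata97}. Both hold for abelian varieties, with (C) coming from~\cite{PS}. Since good minimal models exist in dimension at most $2$, Theorem~\ref{T:main} follows from parts (i) and (iii) of the next result.

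\begin{theorem}
\label{T:admissible}
\hfill
\begin{enumerate}
\item[(i)] Birational equivalence of admissible varieties is decidable with an oracle for Picard numbers.
\item[(ii)] Picard numbers are computable with an oracle for birational equivalence of admissible varieties.
\item[(iii)] Suppose that every $n$-dimensional projective klt pair with effective log canonical class has a good minimal model. Then isomorphism of admissible varieties with nef canonical class and $\dim - \kappa = n$ is decidable with an oracle for Picard numbers.
\end{enumerate}
\end{theorem}
\noindent
The algorithm in (iii) does not depend on $n$. A non-uniruled nice variety has pseudoeffective canonical class~\cite{BDPP}, so we obtain:

\begin{corollary}
\label{C:conditional}
Assume the good minimal model conjecture, the Morrison--Kawamata cone conjecture, and the Tate conjecture for divisors. Then birational equivalence is decidable for all non-uniruled nice $\Qbar$-varieties, and isomorphism is decidable for all nice $\Qbar$-varieties with nef canonical class.
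\end{corollary}

No effective form of the cone conjecture is assumed. We show that whenever it holds, it has a finite certificate that can be found by searching. The certificate bounds the complexity of the simplest birational map between two varieties.

\begin{remark}
Totaro's question, recorded in~\cite{Poonen}, is whether isomorphism of arbitrary varieties is undecidable. We do not settle it in that generality, and Corollary~\ref{C:conditional} is conditional. The corollary says that, unless a standard conjecture fails, undecidability for nice varieties must come from curves on which the canonical class is negative. The undecidable orbit problem of~\cite{Poonen} does arise from such curves, since it takes place on the exceptional divisor of a blowup.
\end{remark}

\begin{remark}
Varieties of general type are handled by pluricanonical maps: see \cite[Remark~12.3]{Sampler}, where the argument is credited to Totaro. Yasuda~\cite{Yasuda} decides isomorphism for projective schemes of dimension~$1$, for nice varieties with big canonical or anticanonical class, and for K3 surfaces with finite automorphism group. Truong~\cite{Truong} decides whether there is a birational map of given degree. The difficulty here is that the birational maps between two varieties may have unbounded degree. Some finiteness statements predicted by the cone conjecture are known unconditionally~\cite{Serebrennikov}, but an algorithm must also recognize when a finite list is complete.
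\end{remark}

\section{Dirichlet domains}

The next lemma is essentially due to Looijenga~\cite{Looijenga}. We include a proof of the form that we need.

\begin{lemma}
\label{L:Dirichlet}
Let $N$ be a lattice, and let $\calC \subset N_\R$ be a nonempty open convex cone whose closure $\overline{\calC}$ contains no line. Let $\Gamma \subseteq \GL(N)$ preserve $\calC$. Let $\Pi \subseteq \overline{\calC}$ be a rational polyhedral cone such that $\Gamma\Pi$ contains every rational point of $\calC$. Let $\xi \colon N \to \Z$ be a linear form that is positive on $\overline{\calC}-\{0\}$, and let $\Sigma$ be the closure of
\[
 \{x \in \calC : \xi(\gamma x) \ge \xi(x) \text{ for all } \gamma \in \Gamma\}.
\]
Then $\Gamma\Sigma \supseteq \calC$, and the following hold.
\begin{enumerate}
\item[(i)] The cone $\Sigma$ is rational polyhedral of full dimension, and it lies in the cone spanned by finitely many translates of $\Pi$.
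\item[(ii)] Each facet of $\Sigma$ meeting $\calC$ is cut out by a form $\xi\circ\gamma - \xi$.
\item[(iii)] The set of $\gamma \in \Gamma$ with $\gamma\Sigma \cap \Sigma \cap \calC \ne \emptyset$ is finite and generates $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit $\Xi := \{\xi\circ\gamma : \gamma \in \Gamma\}$ consists of lattice points of the dual cone. So on a compact subset of $\calC$, only finitely many $\eta \in \Xi$ take a value below any given bound. Call $\eta$ \defi{minimal at $x$} if it minimizes $\eta(x)$ over $\Xi$. The regions on which the various $\eta$ are minimal form a locally finite, locally polyhedral covering of $\calC$, and they are the translates of $\Sigma\cap\calC$. In particular, $\Sigma$ has full dimension. The stabilizer of $\xi$ is finite, because it permutes the finite set $\{x \in N \cap \overline{\calC} : \xi(x) \le c\}$, which spans $N_\R$ for large $c$.

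Let $P \subseteq \overline{\calC}$ be a cone spanned by lattice points $e_1,\ldots,e_s$. By Dickson's lemma, the set of vectors $(\eta(e_1),\ldots,\eta(e_s)) \in \Z_{\ge 0}^s$ with $\eta \in \Xi$ has finitely many minimal elements. Hence there is a finite subset $\Xi_P \subseteq \Xi$ such that each member of $\Xi$ is bounded below on $P$ by a member of $\Xi_P$.

The rational points of $\calC$ at which $\xi$ is the only minimal form are dense in $\Sigma$. Write such a point as $\gamma y$ with $y \in \Pi$. Then $\xi\circ\gamma$ is the only minimal form at $y$, so it belongs to $\Xi_\Pi$. This leaves finitely many possibilities for $\gamma$, so $\Sigma$ lies in a cone $P$ spanned by finitely many translates of $\Pi$. The cone
\[
 \{x \in P : \xi(x) \le \eta(x) \text{ for all } \eta \in \Xi_P\}
\]
has the same nonempty intersection with $\calC$ as $\Sigma$. Being closed, convex, and contained in $\overline{\calC}$, it is the closure of that intersection, so it equals $\Sigma$. This proves (i). Part (ii) follows from local finiteness.

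Each $\eta-\xi$ is nonnegative on $\Sigma$, so the set of minimal forms is constant on the relative interior of each face of $\Sigma$ meeting $\calC$. Thus only finitely many $\eta$ are minimal somewhere on $\Sigma\cap\calC$. This gives the finiteness in (iii). Generation follows from the connectedness of $\calC$.
\end{proof}

\section{Divisors on the generic fiber}
\label{S:fiber}

Let $K$ be a finitely generated extension of $\Qbar$. Let $F$ be a Calabi--Yau $K$-variety of dimension $n \ge 1$ such that $\Fbar := F_{\Kbar}$ is birational to a $\Q$-factorial Calabi--Yau variety $F_0$ satisfying (A) and (C). Recall that birational maps between Calabi--Yau varieties are isomorphisms in codimension~$1$.

Let $N_\geom$ be the group of Weil divisors on $\Fbar$ modulo algebraic equivalence and torsion. Let $\calC_\geom$ be the interior of the movable cone in $N_\geom\otimes\R$. Let $N \subseteq N_\geom$ be the image of $\Cl F$, and let $\calC := \calC_\geom \cap N_\R$. Taking norms shows that $N_\R$ is the space of Galois-invariant classes, and that an invariant class that is effective over $\Kbar$ is effective over $K$.

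If $H$ is ample on a normal projective variety isomorphic to $\Fbar$ in codimension~$1$, then its class lies in $\calC_\geom$, because $mH+D$ is mobile for each Weil divisor $D$ and all large $m$. In particular, $\calC \ne \emptyset$.

Choose a morphism $\widetilde{X} \to \widetilde{B}$ of nice $\Qbar$-varieties whose generic fiber is a resolution of $F$. Then $\Cl F$ is the quotient of $\Pic \widetilde{X}$ by the vertical divisors and the closures of the exceptional divisors of the resolution. Let $M$ be the corresponding quotient of $\NS \widetilde{X}$. The kernel $\calD$ of $\Cl F \to M$ is the image of $\Pic^0 \widetilde{X}$. It is therefore the maximal divisible subgroup of $\Cl F$, so $\Bir F$ acts on $M$. Let $M_0 := \ker(M \to N)$.

The group $A := \Aut^0 F$ is an abelian variety of the same dimension as $\Pic^0 F$: see \cite[Theorem~8.3]{Kawamata85} and~\cite{Xu}. By the Lang--N\'eron theorem, $A(K)$ is finitely generated modulo its maximal divisible subgroup $A(K)_\dv$. Since $F$ has rational singularities, algebraically trivial Weil divisors are Cartier. So a Weil divisor $D$ defines a homomorphism
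\[
 \lambda_D \colon A \to \Pic^0 F, \qquad a \mapsto a^*D - D.
\]
It is additive in $D$ and depends only on the class of $D$ in $N$. In particular, $A(K)$ acts trivially on $M_0$ and on $N$.

\begin{lemma}
\label{L:translations}
Let $x \in N \cap \calC$. Then the image of $\lambda_x(A(K))$ in $M_0$ has finite index, and $\lambda_x(A(K)_\dv) \supseteq \calD$.
\end{lemma}

\begin{proof}
Let $D$ represent $x$, so $D$ is big. The identity component of $\ker \lambda_x$ is an abelian variety acting on the projective spaces $|mD|$. It acts trivially on them, and hence on $F$. So $\lambda_x$ is an isogeny. Choose $\lambda'$ such that $\lambda_x \lambda'$ is multiplication by a positive integer. Each element of $\ker(\Cl F \to N)$ has a multiple in $(\Pic^0 F)(K)$, and hence a multiple in $\lambda_x(A(K))$. Also $\lambda'(\calD)$ is divisible, and $\lambda_x$ maps it onto $\calD$.
\end{proof}

We need linear forms whose nonnegativity on the movable cone can be checked. Suppose that $n \ge 2$. On a resolution of $\Fbar$, let $E$ be an effective divisor and let $H_1,\ldots,H_{n-2}$ be base-point-free divisors. Suppose that $D \mapsto D \cdot E \cdot H_1 \cdots H_{n-2}$ vanishes on the exceptional divisors. It then defines a linear form $N_\geom \to \Z$. If this form is positive on an ample class, call it a \defi{test form}. For $n=1$, let the degree be the only test form.

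The strict transform of a general member of a mobile linear system shares no component with $E$. So a test form is nonnegative on the movable cone, and hence positive on $\calC_\geom$.

\begin{lemma}
\label{L:test}
If $x \in N_\geom$ is effective and $x \notin \calC_\geom$, then $\ell(x) \le 0$ for some test form $\ell$.
\end{lemma}

\begin{proof}
This is clear if $n=1$, so assume $n \ge 2$. Run the program given by (A) for an effective divisor representing a multiple of $x$. If it includes a divisorial contraction, let $c \colon F_1 \to Z$ be the first one. Otherwise let $c \colon F_1 \to Z$ be the contraction defined by the final semiample divisor. In both cases, $F_1$ is $\Q$-factorial and isomorphic to $\Fbar$ in codimension~$1$, and $x$ is nonpositive on the curves contracted by $c$. In the second case, $c$ is not an isomorphism in codimension~$1$, since $x \notin \calC_\geom$.

Hence there is a prime divisor $E \subset F_1$ with $z := \dim c(E) \le n-2$. Take very ample divisors $H_Z$ on $Z$ and $H_1$ on $F_1$. Then $E \cdot (c^*H_Z)^z \cdot H_1^{n-2-z}$ is the class of a nonzero effective $1$-cycle contracted by $c$. Replace $E$ by a Cartier multiple, and pull all factors back to a common resolution of $F_1$ and $\Fbar$. By the projection formula, the result is a test form with $\ell(x) \le 0$.
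\end{proof}

Next we descend (C) from $\Kbar$ to $K$. For K3 surfaces such a descent is carried out in~\cite{BLvL}.

\begin{lemma}
\label{L:descent}
There is a cone $\Pi \subseteq \overline{\calC}$, spanned by finitely many effective classes in $N$, whose translates under $\Bir F$ cover $\calC$.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Phi$ be the images of $\Bir \Fbar$ and $\Gal(\Kbar/K)$ in $\GL(N_\geom)$. The group $\Phi$ is finite and normalizes $\Gamma$. By (C), Lemma~\ref{L:Dirichlet} applies to $\Gamma\Phi$ acting on $\calC_\geom$. It yields a cone $\Sigma$ spanned by effective classes, and it shows that $\Gamma\Phi$, and hence $\Gamma$, is finitely generated.

Given $x \in \calC$, write $x = \gamma y$ with $\gamma \in \Gamma\Phi$ and $y \in \Sigma$. Then $\gamma^{-1}\Phi\gamma$ fixes $y$. By Lemma~\ref{L:Dirichlet}(iii), there are only finitely many possibilities for the homomorphism $\phi \mapsto \gamma^{-1}\phi\gamma$ on $\Phi$. So $\gamma$ lies in one of finitely many cosets $Z\gamma_i$, where $Z$ is the centralizer of $\Phi$ in $\Gamma$. Thus the $Z$-translates of the finitely many rational polyhedral cones $\gamma_i\Sigma \cap N_\R$ cover $\calC$.

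It remains to show that the image of $\Bir F$ has finite index in $Z$. Choose a finite Galois extension $L/K$, with group $G$, such that $\Gal(\Kbar/L)$ acts trivially on $N_\geom$ and $\Bir F_L \to \Gamma$ is surjective. Let $Q$ be the kernel of this map. An element of $Q$ pulls back an ample divisor to an ample divisor of the same class, so it is an automorphism preserving a polarization. Hence $A(L)$ is a normal subgroup of finite index in $Q$.

By the Lang--N\'eron theorem, multiplication by $\#G$ on $A(L)$ has finite kernel and cokernel. So $H^1(G,A(L))$ is finite for every action of $G$ on the group $A(L)$. Twisting \cite[I.5.5]{Serre} shows that $H^1(G,Q)$ is finite. The cosets of the image of $\Bir F$ in $Z = \Gamma^G$ inject into this set.
\end{proof}

\section{Birational maps with a prescribed class}
\label{S:prescribed}

We use freely the effectivity of standard constructions in characteristic~$0$: resolution of singularities, spaces of sections, intersection numbers, singular cohomology with its cycle classes, and quantifier elimination. Given the Picard number of a nice $\Qbar$-variety, one can find divisors generating its N\'eron--Severi group. Indeed, one lists divisors until their classes span a saturated subgroup of $H^2(-,\Z)$ of the correct rank.

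Let $X$ and $Y$ be admissible. Search for $m \ge 1$ such that the generic fibers of the $m$-canonical maps
\[
 X \dashrightarrow B \subseteq \PP^a, \qquad Y \dashrightarrow B' \subseteq \PP^{a'}
\]
onto their images are birational to Calabi--Yau varieties $F$ over $K := \Qbar(B)$ and $F'$ over $K' := \Qbar(B')$. The search ends, because a nice variety whose Iitaka fibers have good minimal models has a good minimal model itself~\cite{Lai}. The maps found are Iitaka fibrations, since their generic fibers are geometrically integral of Kodaira dimension~$0$.

If $(a,\dim B,\dim F) \ne (a',\dim B',\dim F')$, then $X$ and $Y$ are not birational, so assume equality. Embed $F'$ in $\PP^r_{K'}$ by the complete linear system of a very ample divisor $H'$.

A birational map $\psi \colon X \dashrightarrow Y$ induces an element $\beta \in \PGL_{a+1}(\Qbar)$ with $\beta(B)=B'$, and a birational map $F \dashrightarrow \beta^*F'$ over $K$. So it induces an isomorphism $\psi^* \colon \Cl F' \to \Cl F$ preserving effectivity, mobility, and algebraic equivalence. Only finitely many $\beta$ occur, by the finiteness of pluricanonical representations \cite[Theorem~14.10]{Ueno}.

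\begin{lemma}
\label{L:linear class}
Given a Weil divisor $L$ on $F$, one can compute a finite set of birational maps $X \dashrightarrow Y$ containing every $\psi$ with $\psi^*H' \sim L$.
\end{lemma}

\begin{proof}
There is no such $\psi$ unless $|L|$ has dimension $r$ and maps $F$ birationally onto a variety $F_L \subseteq \PP^r_K$. In that case, each such $\psi$ comes from a pair $(\beta,T)$ with $\beta(B)=B'$, $T \in \PGL_{r+1}(K)$, and $T(F_L)=\beta^*F'$. Conversely, each such pair gives a birational map inducing $\beta$. The stabilizer of $F'$ in $\PGL_{r+1}$ is finite, because $\Aut^0 F'$ is an abelian variety. So for a given $\beta$ the possible $T$ are the $K$-points of a finite $K$-scheme, and they can be listed. It remains to find the $\beta$ that occur.

Spread out $F_L$ and $F'$ to families $(X_b)_{b \in B}$ and $(Y_{b'})_{b' \in B'}$ of closed subsets of $\PP^r$. Let $I$ be the constructible set of triples $(b,b',T)$ such that $T(X_b)=Y_{b'}$ and $Y_{b'}$ has finite stabilizer. For each $\beta$ with $\beta(B)=B'$, the set
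\[
 I_\beta := \{(b,T) : (b,\beta b,T) \in I\}
\]
has finite fibers over $B$. It is a union of locally closed pieces whose equations have computably bounded degree, independent of $\beta$. The graph of a solution $T \in \PGL_{r+1}(K)$ has dimension $\dim B$, so its closure is an irreducible component of the closure of one piece. By B\'ezout's theorem, that closure is cut out set-theoretically by equations of degree at most a computable number $d$.

Thus $\beta$ occurs if and only if there is a closed set $Z$, defined by equations of degree at most $d$, such that $Z \cap I_\beta$ has exactly one point above each point of a dense subset of $B$. For the ``if'' direction, recall that a constructible function in characteristic~$0$ is generically a rational map. This condition on $\beta$ is first-order, so quantifier elimination computes the finite set of $\beta$ satisfying it.
\end{proof}

If $\dim F=0$, then Lemma~\ref{L:linear class} with $L=0$ lists all birational maps $X \dashrightarrow Y$, and both decision problems are solved. From now on assume that $\dim F \ge 1$, and use the notation of Section~\ref{S:fiber}. The class $[\psi^*H'] \in N$ always lies in $\calC$.

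With the oracle we can compute $M$ and $N$, and the action on them of any given element of $\Bir F$. Indeed, the vertical classes in $\NS\widetilde{X}$ are generated by the pullback of $\NS\widetilde{B}$ and the finitely many prime divisors lying over the locus where the fibers are not smooth. Also, a class maps to $0$ in $N$ exactly when its restriction to the generic fiber is numerically a rational combination of exceptional divisors. This can be read off from intersection numbers, by the Hodge index theorem.

\begin{lemma}
\label{L:numerical class}
There is a procedure, using the oracle, that takes $x \in N$ as input, halts if $x \in \calC$, and upon halting returns a finite set $\Psi$ of birational maps $X \dashrightarrow Y$ and commuting elements $t_1,\ldots,t_s \in \Bir F$ with the following property. Every birational map $\psi \colon X \dashrightarrow Y$ with $[\psi^*H']=x$ has the form $\psi_0 u t$ with $\psi_0 \in \Psi$, $u \in A(K)_\dv$, and $t \in \langle t_1,\ldots,t_s\rangle$.
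\end{lemma}

\begin{proof}
Lift $x$ to $D \in M$. Search for commuting $t_1,\ldots,t_s \in \Bir F$ that fix $x$, act trivially on $M_0$, and are such that the elements $t_i^*D-D$ generate a subgroup of finite index in $M_0$. If $x \in \calC$, these exist by Lemma~\ref{L:translations}. They act on $D+M_0$ by translations, with finitely many orbits. Choose divisors $L_j$ representing the orbits, and let $\Psi$ be the union of the sets that Lemma~\ref{L:linear class} attaches to the $L_j$.

Suppose that $[\psi^*H']=x$; then $x \in \calC$. For some $t \in \langle t_1,\ldots,t_s\rangle$ and some $j$, we have $(\psi t^{-1})^*H' \in L_j+\calD$. Lemma~\ref{L:translations} gives $u \in A(K)_\dv$ with $(\psi t^{-1}u^{-1})^*H' \sim L_j$. So $\psi t^{-1}u^{-1} \in \Psi$.
\end{proof}

\section{Bounding the class}
\label{S:birational}

In this section we prove Theorem~\ref{T:admissible}(i). A \defi{certificate} consists of test forms $\xi,\ell_1,\ldots,\ell_p$, elements $g_1,\ldots,g_q \in \Bir F$, and nonzero effective divisors $E_1,\ldots,E_s$ on $F$, such that every $x \in N_\R$ satisfying
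\begin{equation}
\label{E:reduced}
 \ell_i(x) \ge 0 \quad (1 \le i \le p), \qquad \xi(g_j^*x) \ge \xi(x) \quad (1 \le j \le q)
\end{equation}
lies in the cone spanned by the classes of $E_1,\ldots,E_s$. Linear programming decides whether given data form a certificate.

\begin{lemma}
\label{L:certificate}
A certificate exists.
\end{lemma}

\begin{proof}
Let $\xi$ be the degree with respect to a projective embedding of $F_0$. It is a test form, and it is positive on nonzero pseudoeffective classes. By Lemma~\ref{L:descent}, we may apply Lemma~\ref{L:Dirichlet} to the action of $\Bir F$ on $\calC$. The resulting cone $\Sigma$ lies in a cone spanned by finitely many effective divisors. So it suffices to define $\Sigma$ by inequalities as in~\eqref{E:reduced}.

Lemma~\ref{L:Dirichlet}(ii) handles the facets meeting $\calC$. Given any other facet, choose a lattice point $x$ in its relative interior. Lemma~\ref{L:test} gives a test form $\ell$ with $\ell(x) \le 0$. Since $\ell$ is nonnegative on $\Sigma$ and positive on $\calC$, it cuts out this facet.
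\end{proof}

Find a certificate by searching. Suppose that $X$ and $Y$ are birational, and choose a birational map $\psi$ minimizing the positive integer $\xi(\psi^*H')$. Comparing $\psi$ with each $\psi g_j$ shows that $x := [\psi^*H']$ satisfies~\eqref{E:reduced}. Hence $x=\sum a_i [E_i]$ with $a_i \ge 0$. Transport this equation to $F'$ and take degrees in $\PP^r$. Each $E_i$ becomes a nonzero effective divisor on $F'$, which has degree at least~$1$. Therefore
\[
 \sum a_i \le \deg F'.
\]
So $x$ belongs to a computable finite set of effective classes.

For each $x$ in this set, run the procedure of Lemma~\ref{L:numerical class}, and in parallel search for a test form $\ell$ with $\ell(x) \le 0$. By Lemma~\ref{L:test}, one of the two halts. If the search for $\ell$ halts first, then $x \notin \calC$, and we discard $x$. The varieties are birational if and only if one of the sets $\Psi$ obtained is nonempty. This proves Theorem~\ref{T:admissible}(i).

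\begin{remark}
\label{R:K3}
If $\Fbar$ is a K3 or Enriques surface, no oracle is needed. The Tate conjecture for divisors is known for such surfaces in characteristic~$0$, so $N_\geom$ and its Galois action are computable~\cite{PTvL}. The argument above confines $[\psi^*H']$ to a computable finite set of Galois-invariant classes $x$. For each one, find $e \ge 1$ and a divisor $L$ on $F$ of class $ex$. The kernel of $\Pic F \to N$ is killed by $2$, so $[\psi^*H']=x$ implies $\psi^*(2eH') \sim 2L$. Now apply Lemma~\ref{L:linear class} with $2eH'$ in place of $H'$.
\end{remark}

\section{Recovering Picard numbers}

In this section we prove Theorem~\ref{T:admissible}(ii), using the Shioda--Tate formula and $2$-descent. Let $X$ be a nice $\Qbar$-variety; we may assume that $d := \dim X \ge 2$. Blowing up a point increases the Picard number by~$1$. So after blowing up the base points of a general linear projection, we may assume that there is a morphism $X \to \PP^{d-1}$ with a section, whose generic fiber $C$ is a nice curve over $K := \Qbar(\PP^{d-1})$. Let $J$ be the Jacobian of $C$.

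The group $\Pic C \isom \Z \times J(K)$ is the quotient of $\Pic X$ by the vertical classes, which form a subgroup with a computable finite set of generators. The kernel of $\Pic^0 X \to J(K)$ is both algebraic and finitely generated, so it is finite. Thus
\[
 J(K) \isom \calD \times \Z^e \times (\text{a finite group}),
\]
where $\calD$ is the group of $\Qbar$-points of an abelian variety of dimension $q := h^1(X,\OO_X)$. The Picard number of $X$ is $e+1$ plus the rank of the span of the vertical classes in $H^2(X(\C),\Z)$. Moreover,
\[
 2^e = 2^{2q} \, \frac{\#(J(K)/2J(K))}{\#J(K)[2]}.
\]
So it suffices to compute $\#(J(K)/2J(K))$.

Let $U \subseteq \PP^{d-1}$ be a dense open subset over which $J$ extends to an abelian scheme. Points of $J(K)$ extend to sections over $U$. So $J(K)/2J(K)$ is the subgroup of the finite group $H^1(U,J[2])$ consisting of the classes whose associated $J$-torsor over $K$ has a $K$-point. The order of $H^1(U,J[2])$ is computable topologically, and its elements can then be found by searching among finite \'etale covers. It remains to decide whether a given $J$-torsor $T$ has a $K$-point.

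Choose a smooth hypersurface $W \subset \PP^{d-1} \times \PP^{d+1}$ with ample canonical class that contains $\PP^{d-1} \times \{w\}$ for a point $w$. A general hypersurface of large bidegree containing this subvariety will do. The generic fiber of $W \to \PP^{d-1}$ is nice and has a $K$-point. By the Lang--Nishimura theorem, $T$ has a $K$-point if and only if it has a point over $\Qbar(W)$.

Let $X_T$ be a nice variety with a morphism to $W$ whose generic fiber is $T_{\Qbar(W)}$. Since $W$ is of general type and the fibers have Kodaira dimension~$0$, we have $\kappa(X_T)=\dim W$ by~\cite{Viehweg}, and $X_T \to W$ is the Iitaka fibration. Its geometric generic fiber is an abelian variety, so $X_T$ is admissible.

If $T$ has a $K$-point, then $X_T$ is birational to $X_J$. Conversely, a birational map $X_T \dashrightarrow X_J$ respects the Iitaka fibrations. It makes $T_{\Qbar(W)}$ birational to an abelian variety over $\Qbar(W)$, so $T$ has a point over $\Qbar(W)$, and hence over $K$. Thus one query decides whether $T$ has a $K$-point. This proves Theorem~\ref{T:admissible}(ii).

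\section{Minimal varieties}

In this section we prove Theorem~\ref{T:admissible}(iii). Keep the notation of Section~\ref{S:prescribed}, and suppose that the canonical classes of $X$ and $Y$ are nef. They are then semiample~\cite{Lai}. So we may choose $m$ such that $f \colon X \to B$ and $f' \colon Y \to B'$ are morphisms onto normal varieties, with generic fibers $F$ and $F'$. Take $H'$ to be the restriction of a very ample divisor on $Y$, also called $H'$.

Let $V$ be $\Pic X$ modulo the classes having degree $0$ on all curves contracted by $f$. Define $V'$ similarly for $Y$. A birational map $X \dashrightarrow Y$ is an isomorphism in codimension~$1$, and by the negativity lemma it induces an isomorphism $V' \to V$. It is an isomorphism of varieties if and only if the pullback of $H'$ is $f$-ample. Likewise $\Bir F$ acts on $V$.

The lattice $V$ is computable from $\NS X$. Indeed, a line bundle is numerically trivial on a fiber exactly when its rational first Chern class vanishes there. So it suffices to inspect one fiber over each connected piece of a semialgebraic trivialization of $f$.

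The next lemma follows the method of Kawamata~\cite{Kawamata97}, Li and Zhao~\cite{LZ}, and Li~\cite{Li} for passing from a generic fiber to the relative cone conjecture. Our hypothesis on good minimal models enters through two of its consequences.
\begin{enumerate}
\item[(a)] Each effective $f$-nef class in $V$ has a positive multiple represented by a base-point-free divisor. This follows from \cite[Theorem~2.12]{HX}, after adding a pullback from $B$.
\item[(b)] A cone in $V_\R$ spanned by finitely many effective classes is a finite union of relatively open rational polyhedral cones $P_j$ such that if one class in $P_j$ is relatively nef on a small $\Q$-factorial modification of $X$ over $B$, then all classes in $P_j$ are \cite[\S2]{LZ}.
\end{enumerate}

\begin{lemma}
\label{L:nef domain}
There is a cone in $V_\R$, spanned by finitely many base-point-free divisors, whose translates under $\Aut(X/B)$ contain every rational $f$-ample class.
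\end{lemma}

\begin{proof}
Let $E_1,\ldots,E_s$ be effective divisors on $F$ spanning the cone of Lemma~\ref{L:descent}. Let $t_1,\ldots,t_h$ generate $A(K)$ modulo $A(K)_\dv$. Let $\Pi_0 \subseteq V_\R$ be the cone spanned by all vertical classes and by the closures of the divisors $t^*E_i$, where $t=\sum \epsilon_j t_j$ with $\epsilon_j \in \{0,1\}$. Every vertical divisor becomes effective after adding a pullback from $B$. So $\Pi_0$ is spanned by finitely many effective classes.

We claim that $\Bir F$ moves each $f$-ample $\Q$-divisor $D$ into $\Pi_0$. By Lemma~\ref{L:descent}, we may move $D$ so that its class in $N_\Q$ is $x=\sum a_i[E_i] \in \calC$ with rational $a_i \ge 0$. By Lemma~\ref{L:translations},
\[
 D = \sum_i a_iE_i + \sum_j c_j\lambda_x(t_j) = \sum_i a_i \Bigl( E_i + \sum_j c_j \lambda_{E_i}(t_j) \Bigr) \quad\text{in } M\otimes\Q
\]
for some $c_j \in \Q$. Applying an element of $A(K)$, we may assume that $0 \le c_j<1$. Each expression in parentheses is then a convex combination of the $t^*E_i$ above. Since $M$ is $\NS X$ modulo vertical classes, the claim follows.

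Decompose $\Pi_0$ as in (b). For each $P_j$ meeting some $\Bir F$-translate of the $f$-ample cone, choose $g_j \in \Bir F$ such that $g_j^*P_j$ meets the $f$-ample cone itself. Then the closure of $g_j^*P_j$ consists of $f$-nef classes. By (a), the cone $\Pi$ spanned by these closures is spanned by finitely many base-point-free divisors.

By the claim, each rational $f$-ample class is moved into $\Pi$ by some $g \in \Bir F$. The image under $g$ of the $f$-ample cone is open and meets the $f$-nef cone, so it meets the $f$-ample cone. Hence $g \in \Aut(X/B)$.
\end{proof}

Now repeat the search of Section~\ref{S:birational} in $V$ instead of $N$, with three changes:
\begin{itemize}
\item the forms $\xi$ and $\ell_i$ are given by effective $1$-cycles contracted by $f$;
\item the $g_j$ lie in $\Aut(X/B)$;
\item the $E_i$ are base-point-free divisors that are nonzero in $V$.
\end{itemize}
Such a certificate exists. To see this, let $\xi$ be a sum of contracted curves that span the dual of $V_\R$, and apply Lemmas \ref{L:Dirichlet} and~\ref{L:nef domain} to the $f$-ample cone. Consider a facet of $\Sigma$ missing the $f$-ample cone. A rational point in its relative interior is semiample but not $f$-ample, so it has degree $0$ on some contracted curve. That curve cuts out the facet.

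Find also a sum $\xi'$ of curves contracted by $f'$ that span the dual of $V'_\R$. It has degree at least $1$ on each nonzero $f'$-nef class in $V'$.

Suppose that $X \isom Y$, and choose an isomorphism $\psi$ minimizing $\xi(\psi^*H')$. As before, the class $x \in V$ of $\psi^*H'$ equals $\sum a_i[E_i]$ with $a_i \ge 0$. Since $\psi$ is an isomorphism, each $\psi_*E_i$ is $f'$-nef and nonzero, so $\sum a_i \le \xi'(H')$. Thus $x$ belongs to a computable finite set of semiample classes. Discard those that are not $f$-ample, by searching in parallel for an ample representative and for a contracted curve of degree~$0$. Then $X \isom Y$ if and only if some remaining $x$ is the class of $\psi^*H'$ for a \emph{birational} map $\psi$.

Fix such an $x$. Its image in $N$ lies in $\calC$, so Lemma~\ref{L:numerical class} returns a set $\Psi$ and elements $t_1,\ldots,t_s$. The divisible group $A(K)_\dv$ acts trivially on $V$, because $\GL(V)$ is residually finite. So we need only decide whether the orbit of $[\psi_0^*H'] \in V$ under $\langle t_1,\ldots,t_s\rangle$ contains $x$ for some $\psi_0 \in \Psi$. The orbit problem for finitely generated abelian groups of rational matrices is decidable~\cite{Dixon}. This proves Theorem~\ref{T:admissible}(iii), and with it Theorem~\ref{T:main}.

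\end{document}
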